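\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\FF{{\mathbb F}} \def\H{\mathcal{H}} \def\B{\mathcal{B}}
\def\bq{\mathbf{q}} \def\bk{\mathbf{k}} \def\M{\mathbf{M}}
\def\Mat{\operatorname{Mat}}

\begin{document}

\title{Finite dimensional Hecke algebras with independent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang attached to every Coxeter system $(W,S)$ a Hecke algebra $\H(\bq)$ in which each generator has its own parameter. This algebra can be finite dimensional when $W$ is infinite. We determine, over an arbitrary field, all Coxeter systems and parameters for which it is finite dimensional. The building blocks are the finite Coxeter diagrams and an explicit family of paths with one edge of large weight. For every finite dimensional $\H(\bq)$ we construct a quotient by a nilpotent ideal which is a product of matrix algebras over ordinary Iwahori--Hecke algebras. This gives all simple modules and all semisimple cases. As a special case we classify the finite monoids presented by involutions, idempotents, and braid relations. We also observe that Huang's conjecture on the minimum dimension fails in type $D_5$.
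\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite and with Coxeter matrix $(m_{st})$. The usual Hecke algebra of $(W,S)$ has a basis indexed by $W$, so Coxeter's classification tells us when it is finite dimensional. Huang~\cite{H1} found that this is no longer so once the generators are given unrelated parameters.

\begin{definition}[Huang~\cite{H1}]
Let $\FF$ be a field and let $\bq=(q_s:s\in S)\in\FF^S$. The \emph{Hecke algebra with independent parameters} $\H(\bq)$ is the $\FF$-algebra with generators $T_s$ ($s\in S$) and relations
\[
(T_s-1)(T_s+q_s)=0,\qquad (T_sT_tT_s\cdots)_{m_{st}}=(T_tT_sT_t\cdots)_{m_{st}}\quad (s\ne t,\ m_{st}<\infty),
\]
where the subscript is the number of factors. For $J\subseteq S$ we write $\H_J$ for the algebra defined in the same way by the subdiagram induced on $J$.
\end{definition}

Put $Z:=\{s\in S:q_s=0\}$ and $U:=S\setminus Z$. Then $T_s$ is idempotent for $s\in Z$, and $T_t$ is invertible for $t\in U$. By \cite[Theorem~3.2]{H1}, every $\H(\bq)$ is isomorphic, after an explicit set of vertices is removed, to one which is \emph{collapse-free}: two vertices of $U$ joined by an edge of odd weight have the same parameter. We assume this throughout.

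For simply laced diagrams, Huang gave a basis and a criterion for finite dimensionality~\cite[\S4]{H1}. He later worked out the complex representation theory for finite simply laced Coxeter systems away from roots of unity, and suggested extending it to other types and to roots of unity~\cite{H2}. We classify the finite dimensional algebras $\H(\bq)$ and their simple modules with no restriction on the diagram, the field, or the parameters. The new difficulty is that generators from $Z$ and from $U$, which always commute in the simply laced case, need not commute in general.

An edge of the Coxeter diagram between $Z$ and $U$ is called \emph{absorbing} if its weight is $3$, and a \emph{bridge} if its weight is larger. The connected components that remain after all absorbing edges are deleted are the \emph{pieces} of the diagram. A piece is \emph{pure} if it lies in $Z$ or in $U$. A \emph{chain} is a piece of the form
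\begin{equation}\label{eq:chain}
\xymatrix @C=16pt{
t_a \ar@{-}[r] & \cdots \ar@{-}[r] & t_2 \ar@{-}[r] & t_1 \ar@{-}[r]^{m} & s_1 \ar@{-}[r] & s_2 \ar@{-}[r] & \cdots \ar@{-}[r] & s_b }
\end{equation}
with $t_i\in U$, $s_j\in Z$, $a,b\ge1$, and $4\le m<\infty$, where unmarked edges have weight $3$. In the full diagram some vertices of a chain may also be joined to each other by absorbing edges. We record their effect by two numbers:
\begin{itemize}
\item $a^*:=1$ if $s_1$ is joined to some $t_i$ with $i\ge2$, and $a^*:=a$ otherwise;
\item $b^*$ is the largest $j\le b$ such that none of $s_2,\ldots,s_j$ is joined to any $t_i$.
\end{itemize}

\begin{theorem}\label{thm:finite}
The following are equivalent.

\noindent(i) The algebra $\H(\bq)$ is finite dimensional.

\noindent(ii) Every element of $\H(\bq)$ is algebraic over $\FF$.

\noindent(iii) Every pure piece is the diagram of a finite Coxeter group, and every other piece is a chain with
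\begin{equation}\label{eq:small}
a^*=b^*=1,\qquad\text{or}\qquad m\le5\ \text{ and }\ (a^*-1)(b^*-1)\le1.
\end{equation}
\end{theorem}

The chains that satisfy \eqref{eq:small} and have no absorbing edge between their own vertices are listed below. We write $H_n$ for the path on $n$ vertices with one terminal edge of weight $5$.

\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
 & $m=4$ & $m=5$ & $m\ge6$\\
\hline
$a=1$ or $b=1$ & $B_{a+b}$ & $H_{a+b}$ & only $I_2(m)$\\
\hline
$a=b=2$ & $F_4$ & $[3,5,3]$ & none\\
\hline
\end{tabular}
\end{center}

\noindent The Coxeter groups $[3,5,3]$ and $H_n$ ($n\ge5$) are infinite.

\begin{example}
Let $q\ne0$ and $4\le m<\infty$, and label each vertex by its parameter.
\[
\xymatrix @C=14pt{ q \ar@{-}[r] & q \ar@{-}[r]^5 & 0 \ar@{-}[r] & 0 }
\qquad\qquad
\xymatrix @C=14pt{ q \ar@{-}[r]^m & 0 \ar@{-}[r] & 0 }
\qquad\qquad
\xymatrix @C=14pt{ q \ar@{-}[r]^m \ar@{-}@/_10pt/[rr] & 0 \ar@{-}[r] & 0 }
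\]
The first algebra is finite dimensional, but not after either side of the path is lengthened. The second is finite dimensional only for $m\le5$. The third has $a^*=b^*=1$ and is finite dimensional for every $m$.
\end{example}

If $\bq\in\{0,1\}^S$ then $\H(\bq)$ is the algebra of the monoid presented by the braid relations together with $s^2=s$ ($s\in Z$) and $t^2=1$ ($t\in U$). Theorem~\ref{thm:finite} therefore classifies the finite monoids of this form. The two extreme cases are the Coxeter groups and the $0$-Hecke monoids~\cite{Norton,Tsaranov}. Classifications in a similar spirit, for nilpotent generators, are due to Khare~\cite{Khare} and to Bhattacharya and Khare~\cite{BK}.

We turn to representations, and suppose that $\H(\bq)$ is finite dimensional. If $s\in Z$ is the vertex $s_1$ of a chain \eqref{eq:chain}, put $n_s:=a+1$ and $t^s_i:=t_i$, and call $\{t^s_1,\ldots,t^s_a\}$ the \emph{tail} of $s$. Every other $s\in Z$ has $n_s:=1$ and an empty tail. Let $A_s\subseteq U$ be the set of vertices reached from $s$ by an absorbing edge followed by a (possibly empty) path of odd edges in $U$ avoiding $t_1^s$. A \emph{level} is a tuple $\bk=(k_s:s\in Z)$ of integers with $0\le k_s\le n_s$. Define
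\[
d_\bk:=\prod_{s\in Z}\binom{n_s}{k_s},\qquad
U_\bk:=U\setminus\{t^s_{k_s}:0<k_s<n_s\},\qquad
N_\bk:=\bigcup_{k_s\ge1}A_s\ \cup\ \{t_1^s: k_s\ge2,\ m_{s,t_1^s}\text{ odd}\}.
\]
The level $\bk$ is \emph{allowed} if $N_\bk\subseteq U_\bk$. In this case let $U^\circ_\bk$ be obtained from $U_\bk$ by removing $N_\bk$ and every vertex connected to $N_\bk$ by a path of odd edges in $U_\bk$. Then $\H_{U^\circ_\bk}$ is an ordinary Iwahori--Hecke algebra of a finite Coxeter group, with invertible parameters.

\begin{theorem}\label{thm:simple}
If $\H(\bq)$ is finite dimensional then there is a surjection of algebras
\begin{equation}\label{eq:quotient}
\H(\bq)\twoheadrightarrow\prod_{\bk\text{ allowed}}\Mat_{d_\bk}\big(\H_{U^\circ_\bk}\big)
\end{equation}
with nilpotent kernel. Hence the simple $\H(\bq)$-modules are indexed by the pairs $(\bk,D)$, where $\bk$ is an allowed level and $D$ is a simple $\H_{U^\circ_\bk}$-module. The module indexed by $(\bk,D)$ has dimension $d_\bk\dim D$.
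\end{theorem}

These modules are constructed explicitly in Section~\ref{sec:simple}. We can also say when the kernel vanishes.

\begin{theorem}\label{thm:ss}
Suppose that $\H(\bq)$ is finite dimensional. The map \eqref{eq:quotient} is an isomorphism if and only if no two vertices of $Z$ are adjacent and every bridge has weight at most $5$. In that case
\begin{equation}\label{eq:dim}
\dim\H(\bq)=\sum_{\bk\text{ allowed}}d_\bk^{\,2}\,|W_{U^\circ_\bk}|.
\end{equation}
The algebra $\H(\bq)$ is semisimple if and only if these two conditions hold and $\H_U$ is semisimple.
\end{theorem}

The algebras to which \eqref{eq:dim} applies include the commutative ones studied in \cite{H1}. They also include Solomon's $q$-rook algebra, which is a Hecke algebra of type $H_n$ with independent parameters (Example~\ref{ex:rook}), and a counterexample to \cite[Conjecture~1.7]{H1} (Example~\ref{ex:D5}).

Section~\ref{sec:pre} collects background material. The two halves of Theorem~\ref{thm:finite} are proved in Sections~\ref{sec:finite} and~\ref{sec:infinite}, the first by straightening monomials and the second by constructing modules that depend on a variable. Sections~\ref{sec:simple} and~\ref{sec:ss} contain the proofs of Theorems~\ref{thm:simple} and~\ref{thm:ss}. Section~\ref{sec:questions} lists what we leave open.

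\section{Preliminaries}\label{sec:pre}

\subsection{Coxeter groups}
We refer to \cite{BB,GP} for standard facts. Write $L(w)$ and $R(w)$ for the left and right descent sets of $w\in W$. An element $d$ is the shortest one in $W_IdW_J$ if and only if $L(d)\cap I=R(d)\cap J=\emptyset$. The elements in the next lemma are familiar from the study of fully commutative elements~\cite{Stembridge}.

\begin{lemma}\label{lem:zigzag}
Let $W$ be finite and let $s,s'$ lie in the same connected component of its diagram. Suppose that $s\ne s'$, or that $s=s'$ and this component is not a simply laced path with $s$ at one end. Then there is $d\in W$ with $\ell(d)\ge2$, $L(d)=\{s\}$, and $R(d)=\{s'\}$.
\end{lemma}

\begin{proof}
The diagram is a forest. If $s\ne s'$, let $d$ be the product of the vertices on the path from $s$ to $s'$. If $s=s'$, there is a path $s=r_0,r_1,\ldots,r_j$ with $j\ge0$ such that, off this path, $r_j$ has either a neighbor $x$ with $m_{r_jx}\ge4$ or two neighbors $x,y$. Take
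\[
d=r_0\cdots r_j\,x\,r_j\cdots r_0\qquad\text{or}\qquad d=r_0\cdots r_j\,xy\,r_j\cdots r_0,
\]
respectively. The only move that can be applied to any of these words is $xy\leftrightarrow yx$. By the word property \cite[Theorem~3.3.1]{BB} the word is reduced, and all reduced words of $d$ begin with $s$ and end with $s'$.
\end{proof}

\subsection{Hecke algebras}
A \emph{monomial} is a product of generators. For $w\in W$ let $T_w$ be the monomial given by a reduced word of $w$. These elements span $\H(\bq)$, and they form a basis if $q_s=q_t$ whenever $m_{st}$ is odd \cite[Theorem~1.2]{H1}. The latter condition holds for $\H_Z$ and $\H_U$. In $\H_Z$ one has $T_sT_w=T_{s*w}$, where $s*w$ is the longer of $w$ and $sw$.

Let $K\subseteq U$, and let $W_U^K$ be the set of shortest representatives of the cosets $wW_K$ in $W_U$. Then $\H_U$ is a free right $\H_K$-module on $\{T_w:w\in W_U^K\}$. For $t\in U$ and $w\in W_U^K$, Deodhar's lemma gives
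\begin{equation}\label{eq:Deodhar}
T_tT_w=\begin{cases}
T_{tw}, & tw>w,\ tw\in W_U^K,\\
T_wT_{t'}, & tw=wt'\text{ for some }t'\in K,\\
(1-q_t)T_w+q_tT_{tw}, & tw<w\ \ (\text{and then }tw\in W_U^K).
\end{cases}
\end{equation}
The coefficient of $1$ in $T_{x^{-1}}T_y$ is nonzero exactly when $x=y$ \cite[\S8.1]{GP}. Apply this with $x\in wW_K$ and $y=w'$, where $w,w'\in W_U^K$. If $P:\H_U\to\H_K$ is the projection along the span of the $T_x$ with $x\notin W_K$, we get
\begin{equation}\label{eq:orth}
P(T_{w^{-1}}T_{w})\in\FF^\times,\qquad P(T_{w^{-1}}T_{w'})=0\quad(w\ne w').
\end{equation}

\subsection{Word modules}\label{sec:words}
Let $t_1,\ldots,t_{n-1}$ be a simply laced path in $U$ with parameter $q$. Its Hecke algebra acts on the span of the words $u=u_1\cdots u_n$ in a totally ordered alphabet by
\[
T_{t_i}u=\begin{cases}
\sigma_iu, & u_i\le u_{i+1},\\
(1-q)u+q\,\sigma_iu, & u_i>u_{i+1},
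\end{cases}
\]
where $\sigma_i$ exchanges the letters in positions $i$ and $i+1$. Indeed, by \eqref{eq:Deodhar} the rearrangements of a fixed word span a module induced from the \emph{trivial} module ($T_t\mapsto1$) of a parabolic subalgebra. The coefficients in $T_{t_i}u$ sum to $1$. It follows that changing all letters by a weakly increasing map commutes with the action.

Let $Y$ be the span of the words $y_1,\ldots,y_n$, where $y_i$ has the letter $0$ in position $i$ and $\infty$ elsewhere. Then $T_{t_1}y_1=y_2$. For $j\ge2$, the operator $T_{t_j}$ fixes $y_1$ and sends each of $y_2,\ldots,y_n$ to a combination of $y_2,\ldots,y_n$ with coefficient sum $1$.

\section{Absorption and finiteness}\label{sec:finite}

In this section we show that condition (iii) of Theorem~\ref{thm:finite} implies (i). We say that $x$ \emph{absorbs} $T_t$ if $xT_t=T_tx=x$. Our first three lemmas adapt arguments of Huang \cite[Lemmas~3.3 and~3.4, Proposition~3.1]{H1}.

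\begin{lemma}\label{lem:odd}
Let $T_s$ be idempotent and $T_t$ invertible. Their braid relation of length $2h+1$ holds if and only if $z:=(T_sT_t)^{h-1}T_s$ absorbs $T_t$. In particular it implies their braid relation of length $2h$.
\end{lemma}

\begin{proof}
Suppose that $\Delta:=(T_sT_t)^hT_s$ equals $T_tzT_t$. Then $\Delta T_t=T_s\Delta=\Delta$, and cancelling $T_t$ gives $zT_t=z$. Symmetrically $T_tz=z$. Conversely, if $z$ absorbs $T_t$ then all alternating products of length $2h$ or $2h+1$ are equal to $z$.
\end{proof}

Thus an absorbing edge $\{s,t\}$ says exactly that $T_s$ absorbs $T_t$. In particular, \emph{$T_s$ and $T_t$ commute for all $s\in Z$ and $t\in U$ that are not joined by a bridge.}

\begin{lemma}\label{lem:spread}
Let $t,t'\in U$ with $m_{tt'}$ odd. If $xT_t=x$ and $x$ commutes with $T_{t'}$, then $x$ absorbs $T_{t'}$.
\end{lemma}

\begin{proof}
Let $m_{tt'}=2h+1$. Multiplying the braid relation on the left by $x$ gives $T_{t'}^hx=T_{t'}^{h+1}x$.
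\end{proof}

\begin{lemma}\label{lem:pieces}
(i) If $J\subseteq S$ and $J\cap U$ is a union of connected components of $U$, then there is a surjection $\H(\bq)\to\H_J$ which fixes $T_r$ for $r\in J$, sends $T_s$ to $0$ for $s\in Z\setminus J$, and sends $T_t$ to $1$ for $t\in U\setminus J$.

\noindent(ii) The algebra $\H(\bq)$ is finite dimensional if and only if $\H_C$ is finite dimensional for every piece $C$.
\end{lemma}

\begin{proof}
The element $0$ satisfies every braid relation with every element. The element $1$ commutes with everything and satisfies every braid relation with every idempotent. This proves (i), which applies to each piece. Generators from different pieces commute, so $\H(\bq)$ is a quotient of $\bigotimes_C\H_C$. This gives (ii).
\end{proof}

Write $\H[J]$ for the subalgebra of $\H(\bq)$ generated by the $T_r$ with $r\in J$.

\begin{lemma}\label{lem:straighten}
Suppose that $S$ is a single chain \eqref{eq:chain}.

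\noindent(i) If $b^*<b$, then $T_r$ absorbs every $T_{t_i}$, where $r:=s_{b^*+1}$. By deleting some letters from $U$, without changing its value, any monomial can be brought to the form $xwx'$, where $x,x'$ are monomials in $Z$ and $w$ does not involve $r$. Moreover
\[
\H(\bq)=\H[Z]\cdot\H[U\cup\{s_1,\ldots,s_{b^*}\}]\cdot\H[Z].
\]

\noindent(ii) If $a^*<a$, then $T_{s_1}$ absorbs $T_{t_2},\ldots,T_{t_a}$. With $J:=\{t_1\}\cup Z$ one has
\[
T_{s_1}\H(\bq)T_{s_1}=T_{s_1}\H[J]T_{s_1}\qquad\text{and}\qquad\H(\bq)=\H[U]\cdot\H[J]\cdot\H[U].
\]
\end{lemma}

\begin{proof}
Both absorption statements follow from Lemma~\ref{lem:spread}. Put $Z':=Z\setminus\{s_1\}$ and $U':=U\setminus\{t_1\}$. The generators from $Z'$ commute with those from $U$.

(i) Suppose that a monomial has a factor $T_tvT_{t'}$, where $t,t'\in U$ and $v$ is a monomial in $Z$ involving $r$. Since $W_Z$ is of type $A$, we have $W_Z=W_{Z'}\cup W_{Z'}s_1W_{Z'}$. Hence the relations of $\H_Z$ turn $v$ into $y$ or $yT_{s_1}y'$, with $y,y'$ monomials in $Z'$. These relations preserve the set of letters, so $r$ occurs in $y$ or in $y'$. Then $T_ty=y$ or $y'T_{t'}=y'$, and one of $T_t,T_{t'}$ can be deleted from the original monomial. Repeat this until no $r$ lies between two letters from $U$, and let $w$ run from the first to the last letter from $U$. The letters $s_j$ with $j>b^*+1$ commute with all the remaining letters of $w$, so they can be moved out of $w$. This gives the factorization.

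(ii) In the same way, $\H[U]$ is spanned by elements $y$ and $yT_{t_1}y'$ with $y,y'$ monomials in $U'$. A monomial not involving $s_1$ is a monomial in $U$ times a monomial in $Z'$, in either order. If it stands between two letters $s_1$, then these letters absorb $y$ and $y'$. So the part of any monomial from its first $s_1$ to its last $s_1$ lies in $\H[J]$. Both equalities follow.
\end{proof}

\begin{proposition}\label{prop:finite}
Condition (iii) of Theorem~\ref{thm:finite} implies that $\H(\bq)$ is finite dimensional.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pieces} we may assume that $S$ is a chain satisfying \eqref{eq:small}. The algebras $\H[Z]$ and $\H[U]$ are finite dimensional, and $\H[J]$ is always a quotient of $\H_J$. So the two parts of Lemma~\ref{lem:straighten}, applied in turn, reduce the problem to the case $b=b^*$ and $a=a^*$. By Lemma~\ref{lem:odd}, the algebra is then a quotient of the one given by the path \eqref{eq:chain} with $m$ replaced by $2\lfloor m/2\rfloor$. By \eqref{eq:small} this path has type $I_2$, $B$, or $F_4$.
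\end{proof}

\section{The infinite dimensional case}\label{sec:infinite}

In this section we assume that every element of $\H(\bq)$ is algebraic over $\FF$, and deduce condition (iii) of Theorem~\ref{thm:finite}. By Lemma~\ref{lem:pieces}, $\H_U$ and $\H_Z$ are quotients of $\H(\bq)$. In an infinite irreducible Coxeter group all powers of a Coxeter element $c$ are reduced~\cite{Speyer}, which makes the powers of $T_c$ linearly independent. Hence $W_U$ and $W_Z$ are finite.

Let $\lambda$ be an indeterminate. All modules in this section are vector spaces over $\FF(\lambda)$. Our assumption implies that \emph{no element of $\H(\bq)$ has a positive power of $\lambda$ as an eigenvalue.} Let $Z_0$ be the set of vertices of $Z$ that lie on a bridge. We first examine the end of a bridge in $U$.

\begin{lemma}\label{lem:Uside}
Every bridge has finite weight. Each vertex of $Z$ and each component of $U$ meets at most one bridge. If $t\in U$ lies on a bridge, then its component in $U$ is a simply laced path with $t$ at one end.
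\end{lemma}

\begin{proof}
For $s\in Z_0$ put $K_s:=\{t\in U:m_{st}\le3\}$. Let $V_s$ be the $\H_U$-module induced from the trivial $\H_{K_s}$-module, with generator $v_s$, and put $V:=\bigoplus_{s\in Z_0}V_s$. Consider the triples $(s,d,s')$ with $s,s'\in Z_0$ and $d\in W_U$ shortest in $W_{K_s}dW_{K_{s'}}$. Give such a triple the value
\[
\begin{cases}
1, & s=s',\ d=1,\\
0, & s\ne s',\ d=1,\quad\text{or}\quad s=s',\ d\in U,\ m_{sd}<\infty,\\
\lambda, & \text{otherwise}.
\end{cases}
\]
Define a linear form $f_s$ on $V$ by letting $f_s(T_wv_{s'})$, for $w\in W_U^{K_{s'}}$, be the value of the triple $(s,d,s')$ with $w\in W_{K_s}dW_{K_{s'}}$. By \eqref{eq:Deodhar} one has $f_s\circ T_t=f_s$ for $t\in K_s$.

Put $T_sv:=f_s(v)v_s$ for $s\in Z_0$, and $T_s:=0$ for $s\in Z\setminus Z_0$. For $s\in Z_0$ the operator $T_s$ is idempotent and absorbs $T_t$ for all $t\in K_s$. Also $T_sT_{s'}=0$ for $s\ne s'$, and $T_sT_tT_s=0$ for every bridge $\{s,t\}$ of finite weight. So all braid relations hold, and $V$ is an $\H(\bq)$-module.

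If $(s,d,s')$ has value $\lambda$, then so does $(s',d^{-1},s)$, and $T_sT_dT_{s'}T_{d^{-1}}v_s=\lambda^2v_s$. Thus no triple has value $\lambda$. But each failure of the lemma produces such a triple. Take $d=t$ for a bridge $\{s,t\}$ of infinite weight, or for two bridges $\{s,t\}$ and $\{s',t\}$. Take $d=tt'$ for two bridges $\{s,t\}$ and $\{s,t'\}$ with $t,t'$ in different components of $U$. In the remaining cases take the element given by Lemma~\ref{lem:zigzag} for $W_U$.
\end{proof}

So each $s\in Z_0$ has a tail $t_1^s,\ldots,t^s_{n_s-1}$, and distinct vertices have distinct components of $U$ as their tails. We next examine the other end of a bridge.

\begin{lemma}\label{lem:Zside}
If $s\in Z_0$, then its component in $Z$ is a simply laced path with $s$ at one end, and contains no other vertex of $Z_0$.
\end{lemma}

\begin{proof}
In $\H_Z$, the $T_w$ with $w\ne1$ span a left ideal, and so do the $T_w$ with $|R(w)|\ge2$. Let $E$ be the quotient of the first by the second, with scalars extended to $\FF(\lambda)$. Write $e_w$ for the image of $T_w$. The $e_w$ with $|R(w)|=1$ form a basis of $E$.

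For $s\in Z_0$ let $Y_s$ be a copy of the module $Y$ of \S\ref{sec:words} for the tail of $s$, with basis $y_{s,1},\ldots,y_{s,n_s}$. Put $V:=E\oplus\bigoplus_{s\in Z_0}Y_s$. For $t\in U$, let $T_t$ act as already specified on $Y_s$ if $t$ is in the tail of $s$, and as the identity on every other summand. For $s\in Z$, define $T_s$ on the basis by
\[
T_se_w:=\begin{cases}e_{s*w}+\lambda y_{s,1}, & s\in Z_0\text{ and }L(sw)=\{s\},\\ e_{s*w}, & \text{otherwise},\end{cases}
\qquad
T_sy_{r,i}:=\begin{cases}y_{s,1}, & r=s,\ i=1,\\ e_s, & r=s,\ i\ge2,\\ 0, & r\ne s.\end{cases}
\]

We check the relations. The image of $T_s$ is contained in the span of the $e_w$ with $s\in L(w)$ and, if $s\in Z_0$, of $y_{s,1}$. All these vectors are fixed by $T_s$, so $T_s$ is idempotent.

Let $r\ne s$ be in $Z$, and apply an alternating product of $m_{rs}$ factors $T_r,T_s$ to $e_w$. A term in $Y_r$ or $Y_s$ created before the last step is killed at the next step. No such term is created at the last step, because the element of $W_Z$ reached there has both $r$ and $s$ as left descents. So the two alternating products agree on $E$. Both vanish on every $y_{r',i}$: such a vector is either killed within two steps, or sent at the first step to $e_r$ or $e_s$ and finally to $e_w=0$, where $w$ is the longest element of $\langle r,s\rangle$.

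If $s\in Z$ and $t\in U$ are not joined by a bridge, then $T_s$ absorbs $T_t$ by \S\ref{sec:words}. If $\{s,t\}$ is a bridge, then $z:=T_sT_tT_s$ has image in $E$ and sends every $y_{s,i}$ to $e_s$. Hence $z$ absorbs $T_t$, and every alternating product of at least four factors $T_s,T_t$ equals $z$. Thus $V$ is an $\H(\bq)$-module.

If the lemma fails, Lemma~\ref{lem:zigzag} gives $s,s'\in Z_0$ and $d\in W_Z$ with $\ell(d)\ge2$, $L(d)=\{s\}$, and $R(d)=\{s'\}$. For $r\in Z_0$ put $v_r:=e_r-y_{r,1}$ and $g_r:=T_r(T_{t_1^r}-1)$. Then $T_dv_{s'}=e_d+\lambda y_{s,1}$, and so $g_sT_dv_{s'}=\lambda v_s$. Likewise $g_{s'}T_{d^{-1}}v_s=\lambda v_{s'}$. Hence $g_sT_dg_{s'}T_{d^{-1}}$ has the eigenvalue $\lambda^2$, a contradiction.
\end{proof}

Lemmas~\ref{lem:Uside} and~\ref{lem:Zside} show that every piece is pure or a chain. It remains to prove \eqref{eq:small}. By Lemma~\ref{lem:pieces} we may assume that $S$ is a single chain. Write $n:=a+1$, $s:=s_1$, and $t:=t_1$. In the modules below, any $T_{s_j}$ that is not mentioned acts as $0$.

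\begin{lemma}\label{lem:G2}
If $m\ge6$ then $a^*=b^*=1$.
\end{lemma}

\begin{proof}
In both constructions we will have $T_sT_tT_sT_tT_s=0$, which implies the braid relation of length $m$.

Suppose that $b^*\ge2$. Take three copies of $Y$, with bases $(x_i)$, $(y_i)$, $(z_i)$. Define $T_s$ by
\begin{equation}\label{eq:G2}
x_1\mapsto0,\quad y_1\mapsto y_1,\quad z_1\mapsto z_1,\qquad
x_i\mapsto\lambda y_1,\quad y_i\mapsto z_1,\quad z_i\mapsto0\quad(i\ge2),
\end{equation}
and define $T_{s_2}$ by $x_i\mapsto x_i$, $y_i\mapsto0$, $z_i\mapsto x_i$ for all $i$. Both operators are idempotent. The first absorbs $T_{t_2},\ldots,T_{t_a}$, and the second commutes with every $T_{t_i}$. The image of $T_s$ is spanned by $y_1$ and $z_1$, and $T_sT_t$ sends $y_1\mapsto z_1\mapsto0$. Also $T_sT_{s_2}T_s=0=T_{s_2}T_sT_{s_2}$. So we have an $\H(\bq)$-module. But $T_sT_tT_sT_tT_{s_2}z_1=\lambda z_1$.

Suppose that $a^*\ge2$, so that $n\ge3$ and $m_{st_i}=2$ for $i\ge2$. Take the span of all rearrangements of the word $01\infty\cdots\infty$ of length $n$. Let $\psi$ be the weakly increasing map $0\mapsto1$, $1\mapsto\infty$, $\infty\mapsto\infty$, and put
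\[
T_su:=\begin{cases}u, & u_1=0,\\ 0, & u_1=1,\\ \lambda\cdot\big(0,\psi(u_2),\ldots,\psi(u_n)\big), & u_1=\infty.\end{cases}
\]
This operator is idempotent and commutes with $T_{t_i}$ for $i\ge2$. Its image is spanned by the words beginning with $0$. The operator $T_sT_t$ sends such a word to a multiple of a word beginning with $01$, and kills the words beginning with $01$. So we have an $\H(\bq)$-module. But $T_sT_{t_1}T_{t_2}$ multiplies the word $01\infty\cdots\infty$ by $\lambda$.
\end{proof}

The last construction comes from the numbers game of Mozes (see \cite[\S4.3]{BB}), played on the diagram $\widetilde D_4$.

\begin{lemma}\label{lem:F4}
One has $(a^*-1)(b^*-1)\le1$.
\end{lemma}

\begin{proof}
Otherwise $a^*=a$, and either (A) $n\ge4$ and $b^*\ge2$, or (B) $n=3$ and $b^*\ge3$. Let $X$ consist of the $16$ words $(\pm1,\pm1,\pm1,\pm1)$ and the $8$ rearrangements of $(\pm2,0,0,0)$. In case (A), let $V$ be spanned by the words obtained by inserting $n-4$ letters $\infty$ into an element of $X$. In case (B), let $V$ be spanned by $X$, with $T_{t_1}$ and $T_{t_2}$ acting on the first three positions.

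For a word $u$, let $c=c(u)$ be $-1/2$ times the sum of its finite letters. Let $\rho_iu$ be obtained by negating a finite letter $u_i$, and let $\rho u$ be obtained by adding $c$ to every finite letter. These operations preserve $X$. Define
\[
T_{s}u:=\begin{cases}\lambda^{u_1}\rho_1u, & 0<u_1<\infty,\\ u, & u_1<0,\\ 0, & u_1\in\{0,\infty\},\end{cases}
\qquad\qquad
T_{s_2}u:=\begin{cases}\lambda^{c}\rho u, & c>0,\\ u, & c<0,\\ 0, & c=0.\end{cases}
\]
In case (B), define $T_{s_3}$ like $T_s$, using position $4$ in place of position $1$. These operators are idempotent. The operator $T_{s_2}$ commutes with every $T_{t_i}$, since $c$ is unchanged by rearrangement and $\rho$ preserves the order of letters. The other required commutations involve operators acting on disjoint positions.

We check the braid relation for $s$ and $s_2$; the one for $s_3$ and $s_2$ is identical. Both sides kill $u$ if $u_1=\infty$. On the finite letters, $\rho_1$ and $\rho$ are two reflections generating a symmetric group of order $6$. They change the triple $(u_1,\,c,\,u_1+c)$ to
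\[
(-u_1,\ u_1+c,\ c)\qquad\text{and}\qquad(u_1+c,\ -c,\ u_1),
\]
respectively. If the triple has no zero entry, then both sides send $u$ to $\lambda^eu'$, where $u'$ is the unique word in its orbit whose triple is negative and $e$ is the sum of the positive entries of the triple of $u$. Otherwise $(u_1,c)$ has the form $(j,0)$, $(0,j)$, or $(j,-j)$, and both sides kill $u$.

Next let $z:=T_sT_tT_s$. If $u_1$ or $u_2$ lies in $\{0,\infty\}$, then $zu=0$. Otherwise $u_1,u_2\in\{\pm1\}$ and $zu=\lambda^j(-1,-1,u_3,\ldots)$, where $j$ is the number of letters $1$ among $u_1,u_2$. Therefore $z$ absorbs $T_t$, which gives the braid relation of length $m$. So $V$ is an $\H(\bq)$-module.

Finally, the word $(1,1,1,1)$, followed by letters $\infty$ if $n>4$, is an eigenvector with eigenvalue $\lambda^6$ for $T_{s_2}(T_{t_3}T_{t_2}T_{t_1}T_s)^4$ in case (A), and for $T_{s_2}T_{s_3}(T_{t_2}T_{t_1}T_s)^3$ in case (B). This is a contradiction.
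\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Clearly (i) implies (ii). The finiteness of $W_U$ and $W_Z$, together with Lemmas~\ref{lem:Uside}--\ref{lem:F4}, shows that (ii) implies (iii). Proposition~\ref{prop:finite} shows that (iii) implies (i).
\end{proof}

\section{Simple modules}\label{sec:simple}

From now on $\H(\bq)$ is finite dimensional. Form a new diagram on $S$ by deleting the absorbing edges and the edges inside $Z$, and giving every bridge the weight $4$. Let $\B$ be the Hecke algebra of this diagram with the parameters $\bq$. Let $\overline\H$ be the algebra generated by the $T_r$ ($r\in S$) subject to the relations of both $\H(\bq)$ and $\B$. We will show that $\overline\H$ is the target of \eqref{eq:quotient}, and then that it has the same simple modules as $\H(\bq)$.

\subsection{A product of matrix algebras}
Fix a level $\bk$, and write $\H_\bk:=\H_{U_\bk}$. Then
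\begin{equation}\label{eq:summands}
\H_U=\bigoplus_{w\in W_U^{U_\bk}}T_w\H_\bk .
\end{equation}
Each $w$ here is a product of shuffles, one for each tail. We identify it with a tuple of words, one for each $s\in Z$, where the \emph{$s$-word} has $k_s$ letters $0$ and $n_s-k_s$ letters $\infty$. The element $w=1$ corresponds to weakly increasing words. There are $d_\bk$ summands. By \eqref{eq:Deodhar}, left multiplication by $T_{t^s_i}$ preserves a summand whose $s$-word has equal letters in positions $i,i+1$. If these letters are $0\infty$, it maps the summand to the one with $\infty0$ in their place, and preserves the sum of the two.

For $s\in Z$, let $T_s$ act on \eqref{eq:summands} as the projection onto the summands whose $s$-word begins with $0$. These projections commute with each other, and $T_s$ commutes with $T_t$ for all $t\in U\setminus\{t_1^s\}$. If $t=t_1^s$, then $\H_U$ splits into three subspaces stable under $T_s$ and $T_t$, according to the first two letters of the $s$-word:
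\begin{equation}\label{eq:three}
T_s=1\ \text{ for }00,\qquad T_s=0\ \text{ for }\infty\infty,\qquad T_sT_tT_s=0\ \text{ for }0\infty\text{ and }\infty0.
\end{equation}
So $T_s$ and $T_t$ satisfy every braid relation of even length at least $4$. In particular $\B$ acts on $\H_U$ by endomorphisms of right $\H_\bk$-modules. Every $\H_\bk$-module $D$ thus gives a $\B$-module
\[
\M(\bk,D):=\H_U\otimes_{\H_\bk}D .
\]

The next result is a degenerate case of the Morita theorem of Dipper and James for type $B$~\cite{DJ}. We give a direct proof, which uses the recursion for idempotents in the $q$-rook algebra~\cite{HR}.

\begin{proposition}\label{prop:B}
These actions give an isomorphism $\B\cong\prod_\bk\Mat_{d_\bk}(\H_\bk)$, where $\bk$ runs over all levels.
\end{proposition}

\begin{proof}
The Coxeter group of $\B$ has order $|W_U|\prod_s2^{n_s}=\sum_\bk d_\bk^2|W_{U_\bk}|$, so it suffices to prove surjectivity. Put $P_{s,0}:=1$, $P_{s,1}:=T_s$, and
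\[
P_{s,j+1}:=T_{t_j^s}^{-1}P_{s,j}T_{t^s_j}P_{s,j}\qquad(1\le j<n_s).
\]
By induction on $j$, at every level $P_{s,j}$ acts as the projection onto the summands whose $s$-word begins with $j$ zeros. So $P_\bk:=\prod_sP_{s,k_s}$ acts at level $\bk$ as the projection onto $\H_\bk$, and acts as zero at level $\bk'$ unless $k'_s\ge k_s$ for all $s$. By \eqref{eq:orth}, the elements $T_whP_\bk T_{v^{-1}}$, with $w,v\in W_U^{U_\bk}$ and $h\in\H_\bk$, span the full matrix algebra at level $\bk$. Descending induction on $\sum_sk_s$ now shows that the image of $\B$ contains every factor.
\end{proof}

\begin{proposition}\label{prop:Hbar}
For $D\ne0$, the module $\M(\bk,D)$ satisfies the relations of $\H(\bq)$ if and only if $\bk$ is allowed and $T_t=1$ on $D$ for all $t\in N_\bk$. Consequently
\[
\overline\H\cong\prod_{\bk\text{ allowed}}\Mat_{d_\bk}\big(\H_{U_\bk^\circ}\big).
\]
\end{proposition}

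\begin{proof}
Commuting idempotents satisfy all braid relations, and bridges of even weight are covered by \eqref{eq:three}. Two kinds of relations remain.

Let $\{s,t\}$ be a bridge of odd weight. By \eqref{eq:three}, its relation says that $T_t=1$ on every summand $T_w\otimes D$ whose $s$-word begins with $00$. Such summands exist exactly when $k_s\ge2$. For them $T_tT_w=T_wT_t$, so the condition is that $T_t=1$ on $D$.

By Lemmas~\ref{lem:odd} and~\ref{lem:spread}, the relations for the absorbing edges at $s$ say that $T_t=1$ on the image of $T_s$ for all $t\in A_s$. This is no condition if $k_s=0$. If $k_s\ge1$, the image contains $1\otimes D$, so the condition forces $A_s\subseteq U_\bk$ and $T_t=1$ on $D$ for $t\in A_s$. For the converse, assume these two statements, let $t\in A_s$, and let the $s$-word of $w$ begin with $0$. It is enough to show that $T_t$ commutes with $T_w$. This is clear if $t$ is in no tail. If $t$ is in the tail of $r\ne s$, that whole tail lies in $A_s\subseteq U_\bk$, so $w$ has no letter from it. If $t$ is in the tail of $s$, then $t_2^s,\ldots,t^s_{n_s-1}\in U_\bk$, so $k_s\in\{1,n_s\}$. The $s$-word of $w$ is then weakly increasing, and again $w$ has no letter from that tail.

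This proves the first statement. By Proposition~\ref{prop:B}, the quotient $\overline\H$ of $\B$ is a product of matrix algebras over quotients of the $\H_\bk$. The first statement shows that the quotient at level $\bk$ is zero unless $\bk$ is allowed, and is then $\H_\bk/(T_t-1:t\in N_\bk)$. A braid relation between $1$ and an invertible element is vacuous in even length and forces that element to be $1$ in odd length. So this quotient is $\H_{U^\circ_\bk}$.
\end{proof}

\subsection{Nilpotence of the kernel}
We begin with finite Coxeter groups, using a variant of the length filtration of the $0$-Hecke algebra~\cite{Norton}.

\begin{lemma}\label{lem:layers}
Suppose that $S$ is a single pure piece, or a single chain of type $B$, $F_4$, or $I_2(2h)$ with no absorbing edges. Then every simple $\H(\bq)$-module satisfies the relations of $\B$.
\end{lemma}

\begin{proof}
Here $\{T_w:w\in W\}$ is a basis, and the number $\ell_Z(w)$ of letters from $Z$ in a reduced word of $w$ is well defined. The $T_w$ with $\ell_Z(w)\ge j$ span a left ideal $I_j$. Every simple module is a subquotient of some $I_j/I_{j+1}$. On this layer $T_s$, for $s\in Z$, fixes $T_w$ if $s\in L(w)$ and kills it otherwise. Hence the generators from $Z$ commute.

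It remains to check the braid relation of length $4$ in type $I_2(2h)$, where $Z=\{s\}$ and $U=\{t\}$. Let $w_0$ be the longest element. The last layer is spanned by $T_{w_0}$ and $T_{tw_0}$, and $T_s=1$ on it. In any other layer, $s\in L(w)$ implies $tw>w$ and $s\notin L(tw)$, so $T_sT_tT_s=0$. The relation holds in both cases.
\end{proof}

\begin{proposition}\label{prop:nil}
Every simple $\H(\bq)$-module $V$ satisfies the relations of $\B$.
\end{proposition}

\begin{proof}
We use induction on $|S|$. If $T_r=0$ on $V$ for some $r\in Z$, then $V$ is a simple module for the finite dimensional algebra $\H_{S\setminus\{r\}}$, and we are done. Suppose next that there are several pieces. For a piece $C$, choose a simple $\H_C$-submodule $V_0$ of $V$. The generators outside $C$ commute with $\H[C]$, so $V$ is a sum of copies of $V_0$. The induction hypothesis applies to $V_0$, and again we are done.

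So assume that $S$ is one piece and that $T_r\ne0$ on $V$ for all $r\in Z$. If $S$ is pure, or is a chain with $a^*=a$ and $b^*=b$, then the result follows from \eqref{eq:small} and Lemmas~\ref{lem:odd} and~\ref{lem:layers}. Two cases remain.

\emph{Case 1: $b^*<b$.} If $x$ and $y$ act nontrivially on the simple module $V$, in the sense that they are nonzero operators, then so does $xvy$ for some monomial $v$. Hence some monomial which is nonzero on $V$ contains $(s_1\cdots s_b)^{2b+2}$ as a subword, not necessarily consecutive. Bring it to the form $xwx'$ of Lemma~\ref{lem:straighten}(i). No letter from $Z$ is deleted, and every letter $r=s_{b^*+1}$ now lies in $x$ or $x'$. So one of $x,x'$ contains $(s_1\cdots s_b)^b$, and hence a reduced word of the longest element $w_0$ of $W_Z$, as a subword. That monomial equals $T_{w_0}$, and therefore $T_{w_0}V\ne0$. The element $T_{w_0}$ absorbs every $T_{s_j}$. Since it absorbs $T_r$, it also absorbs every $T_{t_i}$. Thus $V=T_{w_0}V$, and all generators act on $V$ as $1$.

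\emph{Case 2: $b^*=b$ and $a^*=1<a$.} Put $s:=s_1$, $t:=t_1$, and $J:=\{t\}\cup Z$. By Lemma~\ref{lem:straighten}(ii), the algebra $\Lambda:=T_s\H(\bq)T_s$ equals $T_s\H[J]T_s$. Since $T_s$ is an idempotent with $T_sV\ne0$, the $\Lambda$-module $T_sV$ is simple and determines $V$ among the simple $\H(\bq)$-modules \cite[\S6.2]{Green}.

Choose a composition factor $V_0$ of $V$ over $\H[J]$ with $T_sV_0\ne0$. Then $T_sV_0\cong T_sV$ as $\Lambda$-modules. By the induction hypothesis and Proposition~\ref{prop:B}, both applied to $J$, we have $V_0\cong\M(\bk,D)$ with $D$ simple and $k_s\in\{1,2\}$.

We claim that $D$ is the trivial module $\FF$. If $k_s=1$ then $\H_\bk=\FF$. If $k_s=2$ then $T_s=1$ on $V_0$. Let $h:=\lfloor m/2\rfloor$. In $\H(\bq)$ the element $\Delta:=(T_sT_t)^h=(T_tT_s)^h$ commutes with $T_t$ and satisfies $\Delta T_{t_2}=\Delta$. So it absorbs $T_t$ by Lemma~\ref{lem:spread}. Since $\Delta$ is invertible on $V_0$, we get $T_t=1$ on $V_0$. This proves the claim.

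Define a level $\bk'$ for $S$ by leaving $\bk$ unchanged if $k_s=1$, and replacing $k_s$ by $a+1$ if $k_s=2$. By Proposition~\ref{prop:Hbar}, $V':=\M(\bk',\FF)$ is a simple $\overline\H$-module. It has an $\H[J]$-submodule isomorphic to $V_0$ which contains $T_sV'$: the span of the $s$-words $0\infty\infty\cdots$ and $\infty0\infty\cdots$ in the first case, and all of $V'$ in the second. Hence $T_sV'\cong T_sV$ over $\Lambda$, and so $V\cong V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Proposition~\ref{prop:nil}, the kernel of $\H(\bq)\to\overline\H$ annihilates every simple module. It therefore lies in the radical and is nilpotent. Proposition~\ref{prop:Hbar} identifies $\overline\H$, and shows that its simple modules are the $\M(\bk,D)$ with $\bk$ allowed and $D$ a simple $\H_{U_\bk^\circ}$-module.
\end{proof}

\begin{example}
Let $\FF=\mathbb C$ and let $q\ne0$ not be a root of unity. Consider a chain with $a=b=2$, no absorbing edges, and parameters $(q,q,0,0)$. All eight levels are allowed. If $m=4$, the groups $W_{U_\bk^\circ}$ for $k_{s_1}=0,1,2,3$ are $\mathfrak S_3,\mathfrak S_2,\mathfrak S_2,\mathfrak S_3$, so there are $20$ simple modules. If $m=5$, they are $\mathfrak S_3,\mathfrak S_2,1,1$. There are then $14$ simple modules, with dimensions $1,2,1,3,3,3,1$ for each value of $k_{s_2}$.
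\end{example}

\section{The semisimple case}\label{sec:ss}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
The map \eqref{eq:quotient} is injective exactly when the relations of $\B$ hold in $\H(\bq)$. By Lemma~\ref{lem:odd}, they do hold if $Z$ contains no edge and all bridges have weight $4$ or $5$. Formula \eqref{eq:dim} follows.

If $Z$ contains an edge, then the quotient $\H_Z$ is not commutative, so a relation of $\B$ fails. If $\{s,t\}$ is a bridge of weight at least $6$, let $T_s$ act on three copies of $Y$ by \eqref{eq:G2}. Let the other generators from $Z$ act as $0$, and those from $U$ outside the tail of $s$ as $1$. The proof of Lemma~\ref{lem:G2} shows that this is an $\H(\bq)$-module. On it $T_tT_sT_tT_sy_1=z_2$ is not in the image of $T_s$, so the braid relation of length $4$ fails. This proves the first statement.

If $\H(\bq)$ is semisimple, then the nilpotent kernel of \eqref{eq:quotient} is zero and the quotient $\H_U$ is semisimple. For the converse it suffices to show that $\H_K$ is semisimple for every $K\subseteq U$ when $\H_U$ is. Now $\H_U$ is free over $\H_K$ and contains $\H_K$ as a bimodule direct summand. So every $\H_K$-module $D$ is a direct summand of the restriction of the projective module $\H_U\otimes_{\H_K}D$, and is therefore projective.
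\end{proof}

\begin{example}\label{ex:rook}
Take the diagram $H_n$ with the following parameters, where $q\ne0$.
\[
\xymatrix @C=14pt{ 0 \ar@{-}[r]^5 & q \ar@{-}[r] & q \ar@{-}[r] & \cdots \ar@{-}[r] & q }
\]
The levels are $k=0,1,\ldots,n$. All are allowed, and $W_{U_k^\circ}=\mathfrak S_{n-k}$. Hence
\[
\dim\H(\bq)=\sum_{k=0}^n\binom nk^2(n-k)!,
\]
which is $7,34,209$ for $H_2,H_3,H_4$. This is the order of the rook monoid. In fact $\H(\bq)$ is Solomon's $q$-rook algebra~\cite{Solomon}. In Halverson's presentation of that algebra (see \cite{HR}), the generators $P_1,T_1,\ldots,T_{n-1}$ are such that $P_2=qP_1T_1^{-1}P_1$ satisfies $T_1P_2=P_2T_1=qP_2$. By Lemma~\ref{lem:odd}, sending $T_{s_1}$ to $P_1$ and $T_{t_i}$ to $qT_i^{-1}$ defines a surjection from $\H(\bq)$, and the two dimensions agree. Halverson and Ram~\cite{HR} had realized this algebra as a quotient of a Hecke algebra of type $B$.
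\end{example}

\begin{example}\label{ex:D5}
Huang conjectured that, for a simply laced bipartite diagram, the minimum dimension of a collapse-free $\H(\bq)$ is the number of independent sets of the diagram, and he proved this in type $A$ \cite[Conjecture~1.7, Theorem~5.4]{H1}. Consider the following parameters in type $D_5$.
\[
\xymatrix @R=2pt @C=14pt{
0 \ar@{-}[rd] \\
& 1 \ar@{-}[r] & 1 \ar@{-}[r] & 0\\
0 \ar@{-}[ru] }
\]
Here $A_s=U$ for all three $s\in Z$. All eight levels are allowed, and $U^\circ_\bk$ is empty unless $\bk=0$. By \eqref{eq:dim}, or by \cite[Theorem~4.3]{H1}, the dimension is $6+7=13$. The diagram has $14$ independent sets, so the conjecture is false.
\end{example}

\section{Questions and Remarks}\label{sec:questions}

\subsection{Projective modules}
Theorem~\ref{thm:simple} reduces the simple modules of $\H(\bq)$ to those of ordinary Iwahori--Hecke algebras, but it does not describe the kernel of \eqref{eq:quotient}. We have not determined the projective indecomposable modules, the quiver, or the representation type when this kernel is nonzero. For finite simply laced systems these are given in \cite{H2}. What are they for the chains in Theorem~\ref{thm:finite}?

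\subsection{Deformation}
Let $\FF=\mathbb C$, and let $\bq'$ be obtained from $\bq$ by replacing every nonzero parameter by $1$. If $\H(\bq)$ is finite dimensional and semisimple, then Theorem~\ref{thm:ss} and Tits' deformation theorem show that it is isomorphic to the monoid algebra $\H(\bq')$. Does this remain true for all finite dimensional $\H(\bq)$ with $\H_U$ semisimple? Type $F_4$ with parameters $(q,q,0,0)$ is a natural test case.

\subsection{Minimum dimension}
In view of Example~\ref{ex:D5}, for which bipartite graphs is the minimum dimension attained by a commutative algebra?

\end{document}
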